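\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}

\def\Aut{{\rm Aut}}\def\Out{{\rm Out}}\def\End{{\rm End}}
\def\K{{\rm K}}\def\PG{{\rm PG}}\def\BA{{\rm BA}}\def\Hex{{\rm Hex}}\def\HS{{\rm HS}}
\def\GL{{\rm GL}}\def\SL{{\rm SL}}\def\PSL{{\rm PSL}}\def\PGL{{\rm PGL}}
\def\PSU{{\rm PSU}}\def\AGL{{\rm AGL}}\def\PGaL{{\rm P\Gamma L}}
\def\Z{\mathbb{Z}}\def\F{\mathbb{F}}\def\C{\mathbb{C}}
\def\ov{\overline}\def\wh{\widehat}

\begin{document}
\title{Two-arc-transitive metacirculants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite connected $2$-arc-transitive graphs with a vertex-transitive metacyclic group of automorphisms, up to finitely many exceptions of valency at most $16$. They are the cycles, $\K_n$, $\K_{n,n}$, $\K_{n,n}-n\K_2$, the graphs $B(\PG(m-1,q))$ and $\Gamma(m,q,r)$, the incidence graphs of the biaffine planes of odd prime order, two families of honeycomb tori, the Higman--Sims graph and its bipartite double. In valency at least $17$ the classification is complete, and for a bipartite graph it needs only a metacyclic group that is transitive on each part. Under this weaker hypothesis the bound $17$ is best possible.
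\end{abstract}

\maketitle

\section{Introduction}

A \emph{$2$-arc} of a graph is a walk $(v_0,v_1,v_2)$ with $v_0\neq v_2$. A graph is \emph{$2$-arc-transitive} if its automorphism group is transitive on the vertices and on the $2$-arcs. Praeger \cite{Praeger} showed that every connected graph of this kind is a normal cover of one whose group is quasiprimitive or bi-quasiprimitive. Classifying a family of such graphs therefore means finding the base graphs and then finding their covers.

A group is \emph{metacyclic} if it has a cyclic normal subgroup with cyclic quotient. We call a graph a \emph{metacirculant} if it has a vertex-transitive metacyclic group of automorphisms. This is the wide form of a notion of Alspach and Parsons \cite{AP}, and the term \emph{weak metacirculant} is also in use. The class contains the Cayley graphs of cyclic, dihedral, generalized quaternion and semidihedral groups, and of all groups of square-free order.

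So far the $2$-arc-transitive members of this class have been found for one family of groups at a time. Circulants were treated by Alspach, Conder, Maru\v{s}i\v{c} and Xu \cite{ACMX}, and dihedrants by Du, Malni\v{c} and Maru\v{s}i\v{c} \cite{DMM}. Generalized quaternion and semidihedral groups are treated, in the wider setting of $2$-distance-transitivity, in \cite{JLT,JLL}. Jin \cite{Jin} studied the $2$-arc-transitive bicirculants, which have a semiregular cyclic group with two orbits. All these groups have a cyclic subgroup with at most two orbits, and this puts the covering group almost inside the given group. A general metacyclic group gives no such control. Li, Pan and Xia \cite{LPX} determined the quasiprimitive groups with a transitive metacyclic subgroup. Li and Xia \cite{LX} described the base graphs of non-bipartite $2$-arc-transitive Cayley graphs of soluble groups. Neither result determines the covers.

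\medskip
Our main theorem deals with all metacyclic groups at once.

\begin{theo}\label{main}
There is a finite set $\mathcal E$ of graphs, each of valency at most $16$, such that a connected graph with at least three vertices is a $2$-arc-transitive metacirculant if and only if it lies in $\mathcal E$ or is one of the following:
\begin{itemize}
\item[(1)] $C_n$ where $n\geq3$;
\item[(2)] $\K_n$ where $n\geq4$;
\item[(3)] $\K_{n,n}$ where $n\geq3$;
\item[(4)] $\K_{n,n}-n\K_2$ where $n\geq4$;
\item[(5)] $B(\PG(m-1,q))$ where $m\geq3$ and $q$ is a prime power;
\item[(6)] $\Gamma(m,q,r)$ where $m\geq2$, $q$ is a prime power and $r\mid q-1$;
\item[(7)] $\BA(p)$ where $p$ is an odd prime;
\item[(8)] the Higman--Sims graph and its bipartite double;
\item[(9)] $\Hex(n)$ and $\Hex(n\sqrt{-3})$ where $n\geq3$ is odd.
\end{itemize}
\end{theo}

The graphs are defined in Section 2. In particular, a connected non-bipartite $2$-arc-transitive metacirculant of valency at least $17$ is complete or is the Higman--Sims graph. We do not determine the set $\mathcal E$, which contains for instance the Petersen graph.

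In large valency we prove more. The next theorem also applies to bipartite bi-Cayley graphs of metacyclic groups, including bicirculants, whose two orbits are the two parts.

\begin{theo}\label{large}
Let $\Gamma$ be a connected $2$-arc-transitive graph of valency at least $17$. Suppose that $\Gamma$ is a metacirculant, or that $\Gamma$ is bipartite and a metacyclic group of automorphisms is transitive on each part. Then $\Gamma$ is one of the graphs in {\rm(2)--(8)} of Theorem \ref{main}. The statement is false with $16$ in place of $17$.
\end{theo}

Valencies $4$ to $16$ are handled by a general finiteness theorem. It extends the results of Conder, Li and Poto\v{c}nik \cite{CLP} on $2$-arc-transitive graphs of order $kp$ and $kp^2$.

\begin{theo}\label{finite}
Let $h,k\geq1$ and $d\geq h+2$. Only finitely many connected $2$-arc-transitive graphs of valency $d$ admit a group of automorphisms that has at most $k$ orbits on vertices and has a subnormal series with $h$ cyclic factors.
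\end{theo}

Section 2 collects the tools and describes the graphs. The base graphs are found in Section 3, using \cite{GLP,LPX}. In Section 4 we climb from a base graph to the whole graph, one chief factor at a time. The chief factors need not be cyclic, or even abelian, but the metacyclic group acts transitively on each of them through its holomorph, and this makes them small. Section 5 proves Theorem \ref{finite} and treats cubic graphs. Section 6 completes the proofs. The results depend on the classification of finite simple groups.

\section{Preliminaries}

Graphs are finite and simple, except for the trees and their quotients in Section 5. We write $n_p$ for the $p$-part of an integer $n$, and $O^{p'}(H)$ for the subgroup generated by the $p$-elements of a group $H$.

Subgroups and quotients of a metacyclic group $R$ are metacyclic. Moreover $R$ is supersoluble, $R'$ is cyclic, and $|R|$ divides the square of the exponent of $R$. In a faithful transitive action of $R$ the point stabilizers are cyclic, because they meet every cyclic normal subgroup trivially.

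\subsection{Graph theoretic notions}

We write $\Gamma(v)$ for the neighbourhood of $v$, and $\Gamma\times\K_2$ for the bipartite double of $\Gamma$. If $N$ is a group of automorphisms, then $\Gamma_N$ is the quotient graph on the $N$-orbits.

\begin{lemma}\label{normal}
Let $\Gamma$ be a connected regular bipartite graph of valency at least $3$. Let $X\leq\Aut(\Gamma)$ fix both parts, with $X_v$ primitive on $\Gamma(v)$ for every $v$. Let $\{u,w\}$ be an edge and let $N\unlhd X$.
\begin{enumerate}[{\rm(1)}]
\item If $Y_u\leq X_u$ and $Y_w\leq X_w$ are transitive on $\Gamma(u)$ and $\Gamma(w)$ respectively, then $\langle Y_u,Y_w\rangle$ is edge-transitive. In particular $X=\langle X_u,X_w\rangle$.
\item If $N$ is intransitive on both parts, then $N$ is semiregular, $\Gamma$ is a cover of $\Gamma_N$, the group $X/N$ is faithful on $\Gamma_N$, and $X_v$ maps isomorphically onto the stabilizer of $v^N$.
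\item If $N$ is transitive on both parts and $N_u\neq1$, then $N_v$ is transitive on $\Gamma(v)$ for every $v$.
\item If $1\neq N\leq X_u$, then $\Gamma$ is complete bipartite.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (2) are standard, see \cite{GLP}. In (3) we have $|N_u|=|N_w|$. If $N_u$ or $N_w$ is locally intransitive, then it is locally trivial, so $N_u=N_w$. This group is normal in $X$ and fixes an edge, so it is trivial, a contradiction. In (4), $N$ fixes one part pointwise, so two vertices of the other part have the same neighbourhood. By primitivity all neighbours of $u$ have the same neighbourhood, and connectedness gives the result.
\end{proof}

We use the usual names for the types of quasiprimitive groups \cite{Praeger}. In type TW the socle is regular and is a product of at least two nonabelian simple groups. In type PA the socle is a nonabelian minimal normal subgroup, and its point stabilizer projects onto a non-trivial proper subgroup of each simple factor.

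\begin{theo}[{\cite[Theorem 1.2]{GLP}}]\label{glp}
In Lemma \ref{normal}, suppose that each $X_v$ is $2$-transitive on $\Gamma(v)$ and that $X$ is faithful and quasiprimitive on both parts. Then either $X$ has the same type on both parts, and this type is affine, almost simple, {\rm TW} or {\rm PA}, or the two types are {\rm SD} and {\rm PA}.
\end{theo}

\subsection{Transitive metacyclic groups}

Call a group \emph{large} if it has a quotient isomorphic to a subgroup of index at most $2$ in a $2$-transitive group of degree at least $17$. We need the following part of the classification of Li, Pan and Xia \cite{LPX}. Part (3) is what remains of the almost simple case when the stabilizer is required to be large. Compare also the list of soluble factors in \cite[Theorem 1.1]{LX}.

\begin{theo}\label{lpx}
Let $Y$ be a quasiprimitive group with point stabilizer $H$ and a transitive metacyclic subgroup.
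\begin{enumerate}[{\rm(1)}]
\item If $Y$ is affine, its degree is $p$, $p^2$, $8$, $16$ or $27$, where $p$ is prime.
\item If $Y$ is neither affine nor almost simple, its socle is $T^2$ with $T$ simple. In the diagonal case $T\cong\PSL(2,p)$ with $p$ prime.
\item If $Y$ is almost simple with socle $T$ and $H$ is large, then one of the following holds.
\begin{enumerate}[{\rm(a)}]
\item $T$ is $A_n$ $(n\geq18)$, $M_{22}$, $M_{23}$ or $M_{24}$, and $H\cap T$ is a point stabilizer in the natural action; or $T=\HS$ and $H\cap T=M_{22}$.
\item $T$ is $A_n$ $(n\geq19)$ or $M_{23}$, and $H\cap T$ lies between the pointwise and the setwise stabilizer of a pair of points.
\item $T=\PSL(m,q)$ with $q$ a power of $p$, and $O^{p'}(P)\leq H\cap T\leq P$, where $P$ is the stabilizer of a point or a hyperplane.
\item $T$ is $\PSU(3,8)$ or $\PSU(4,8)$, and $O^{2'}(P)\leq H\cap T\leq P$, where $P$ is the stabilizer of a maximal totally isotropic subspace.
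\end{enumerate}
\end{enumerate}
\end{theo}

The holomorph of a characteristically simple group is primitive. So parts (1) and (2) give the next lemma.

\begin{lemma}\label{hol}
Let $V\neq1$ be characteristically simple, and suppose that its holomorph has a transitive metacyclic subgroup. Then, for some prime $\ell$, either $V$ is elementary abelian of order $\ell$, $\ell^2$, $8$, $16$ or $27$, or $V\cong\PSL(2,\ell)$ with $\ell\geq5$.
\end{lemma}

We use Dickson's list of the subgroups of $\PGL(2,p)$ freely, see \cite[II.8]{Huppert}. Together with Mitchell's list for $\PGL(3,p)$ \cite{Mitchell}, it yields the following.

\begin{lemma}\label{singer}
Let $p\geq5$ be prime, and let $R\leq\PGL(m,p)$ be metacyclic and transitive on points. If $m=2$, then $R$ is a $p'$-group of order at most $2(p+1)$. If $m=3$, then $R$ normalizes a Singer cycle, so its point stabilizers have order at most $3$.
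\end{lemma}

\subsection{The graphs appearing in Theorem \ref{main}}

The graph $B(\PG(m-1,q))$ is the point-hyperplane incidence graph of $\PG(m-1,q)$.

Let $S$ be the subgroup of index $r$ in $\F_q^*$. The vertices of $\Gamma(m,q,r)$ are the classes $vS$ of non-zero vectors of $\F_q^m$ and the classes $fS$ of non-zero linear forms, and $vS$ is adjacent to $fS$ when $f(v)\in S$. These are the graphs so named in \cite{Jin}; see also \cite{QDK}. The graph $\Gamma(m,q,1)$ is the bipartite complement of $B(\PG(m-1,q))$.

The vertices of $\BA(p)$ are $(x,y)_0$ and $(a,b)_1$ with coordinates in $\F_p$, and these two are adjacent when $y+b=xa$. It is the incidence graph of the affine plane of order $p$ with one parallel class deleted. The maps
\[(x,y)_0\mapsto(x+s,y)_0,\qquad (a,b)_1\mapsto(a,b+sa)_1\]
and their conjugates under the interchange of subscripts generate a nonabelian group of order $p^3$ and exponent $p$, which is regular on edges. The automorphisms of this group are transitive on its generating pairs. Hence $\BA(p)$ is the only connected bipartite graph of valency $p$ on whose edges this group acts regularly, fixing both parts.

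Let $\omega$ be a primitive cube root of unity. For $\nu\in\Z[\omega]$, the graph $\Hex(\nu)$ has two copies of $\Z[\omega]/(\nu)$ as its parts, with $x_0$ adjacent to $y_1$ when $y-x\in\{0,1,1+\omega\}$. It is a toroidal quotient of the honeycomb. The non-zero sublattices of $\Z[\omega]$ invariant under its symmetry group $D_{12}$ are the ideals $(n)$ and $(n\sqrt{-3})$ with $n\geq1$.

\begin{lemma}\label{examples}
The graphs in {\rm(1)--(9)} of Theorem \ref{main} are connected $2$-arc-transitive metacirculants.
\end{lemma}
\begin{proof}
This is clear for (1)--(4). In (5) and (6) the group $\GL(m,q)$ is locally $2$-transitive, and the stabilizers of two adjacent vertices generate a group containing $\SL(m,q)$, so the graph is connected. Identify both $\F_q^m$ and its dual with $\F_{q^m}$ by the trace form. The maps $(v,f)\mapsto(cv,c^{-1}f)$ and the interchange of $v$ and $f$ induce a regular dihedral group.

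In (7), the displayed maps and the scalings $(x,y)_0\mapsto(cx,cy)_0$, $(a,b)_1\mapsto(a,cb)_1$ induce $\AGL(1,p)$ on the neighbours of $(0,0)_1$. After completing the square, the adjacency rule becomes $b-y=(x-a)^2$. Now the translations and the involution $(x,y)_0\leftrightarrow(x,-y)_1$ generate a regular group $\Z_p\times D_{2p}\cong\Z_p{:}\Z_{2p}$.

In (8), the stabilizer $M_{22}$ is $3$-transitive on the $22$ neighbours of a vertex. The group $\HS.2$ contains $\AGL(1,5)\times S_5$ \cite{Atlas}. Take $\Z_5$ in the first factor and $\AGL(1,5)$ in the second. The elements of prime order in their product lie in the classes $2B$, $5A$ and $5B$, which fix no vertex. So this product $\Z_5{:}\Z_{20}$ is regular (compare \cite{JK}), and $\Z_{10}{:}\Z_{20}$ is regular on the bipartite double.

In (9) the symmetries of the honeycomb descend to the quotient. The translation group $K$ has odd order. A reflection interchanging the parts splits it as $K^+\times K^-$, where the cyclic groups $K^+$ and $K^-$ are centralized and inverted respectively. The group $K^-{:}(K^+\times\Z_2)$ is metacyclic and regular.
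\end{proof}

\section{Base graphs}

A triple $(\Gamma,X,R)$ is \emph{admissible} if
\begin{itemize}
\item $\Gamma$ is a connected bipartite graph of valency $d\geq17$, with parts $U$ and $W$;
\item $X\leq\Aut(\Gamma)$ fixes both parts, and $X_v$ is $2$-transitive on $\Gamma(v)$ for every $v$;
\item $R\leq X$ is metacyclic and transitive on both $U$ and $W$.
\end{itemize}
We always fix an edge $\{u,w\}$ with $u\in U$. The triple is \emph{balanced} if no normal subgroup of $X$ is transitive on exactly one part. If $N\unlhd X$ is intransitive on both parts, then $(\Gamma_N,X/N,RN/N)$ is admissible, and it is balanced whenever $(\Gamma,X,R)$ is.

We distinguish four \emph{kinds} of admissible triple, each with a specified subgroup $M\unlhd X$.
\begin{enumerate}[(I)]
\item $\Gamma=\K_{d,d}$ and $M=S_1\times S_2$ with $S_1\cong S_2$. Here $S_1$ fixes $W$ pointwise and induces the socle of $X^U$, while $S_2$ fixes $U$ pointwise and induces the socle of $X^W$.
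\item $\Gamma=\BA(p)$, and $M$ is a Sylow $p$-subgroup of $X$, nonabelian of order $p^3$ and exponent $p$, and regular on edges.
\item $\Gamma=\Sigma\times\K_2$, where either $\Sigma=\K_{d+1}$ and $M$ is $A_{d+1}$, $M_{22}$, $M_{23}$ or $M_{24}$, or $\Sigma$ is the Higman--Sims graph and $M=\HS$.
\item $\Gamma$ is $B(\PG(m-1,q))$ or $\Gamma(m,q,r)$, and $M$ is the group induced by $\SL(m,q)$.
\end{enumerate}

\begin{lemma}\label{linear}
Let $(\Gamma,X,R)$ be admissible. Let $M\unlhd X$ be transitive on both parts and be a quotient of $\SL(m,q)$, with $M/Z(M)=\PSL(m,q)$ simple. Suppose that the images of $M_u$ and $M_w$ in $\PSL(m,q)$ both have the form in Theorem \ref{lpx}{\rm(3)(c)}. Then the triple is of kind {\rm(IV)}.
\end{lemma}
\begin{proof}
The centre of $\SL(m,q)$ is a $p'$-group. So the preimage of $M_u$ lies between the stabilizer of a vector or a linear form and the stabilizer of its span. The same holds for $M_w$. As $|U|=|W|$, there is a subgroup $S\leq\F_q^*$ such that each part is, as an $M$-set, the set of $S$-classes of non-zero vectors or of non-zero forms. For $m=2$ these two $M$-sets are isomorphic, and we identify hyperplanes with points.

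Let $\phi(x)$ be the point or hyperplane determined by a vertex $x$. It depends only on $O^{p'}(M_x)$. So $X$ induces collineations, and $\phi$ is $X$-equivariant. We have $\phi(u)\neq\phi(w)$, since $X=\langle X_u,X_w\rangle$. The group $M_u$ fixes no point or hyperplane except $\phi(u)$. Hence $\phi$ is not constant on $\Gamma(u)$, and by primitivity it is injective there. By Lemma \ref{normal}(3), $M$ is edge-transitive.

Suppose that $m\geq3$ and that both parts consist of vectors. Then $\phi(\Gamma(u))$ is the set of all points other than $\phi(u)$, and the lines through $\phi(u)$ give non-trivial blocks for $X_u$. This is impossible, and so is the dual situation. Thus we may write $u=vS$ and $w=fS$ for a vector $v$ and a form $f$.

If $f(v)=0$, then $m\geq3$, and $M_u$ is transitive on the classes of non-zero forms vanishing at $v$. Injectivity gives $S=\F_q^*$, so $\Gamma=B(\PG(m-1,q))$. If $f(v)\neq0$, rescale all forms so that $f(v)=1$. Since $\SL(m,q)$ is transitive on such pairs, $\Gamma=\Gamma(m,q,r)$ with $r=|\F_q^*:S|$.
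\end{proof}

\begin{lemma}\label{as}
If $(\Gamma,X,R)$ is admissible and $X$ is almost simple and quasiprimitive on both parts, then the triple is of kind {\rm(III)} or {\rm(IV)}.
\end{lemma}
\begin{proof}
Let $T$ be the socle of $X$. The groups $X_u$ and $X_w$ are large and have the same order, so they fall under the same case of Theorem \ref{lpx}(3). In case (a) the two actions of $T$ are equivalent, with subdegrees $1,n-1$ or $1,22,77$. As $M_{22}$ is not $2$-transitive on $77$ points, we obtain kind (III). Case (c) is Lemma \ref{linear}.

In cases (b) and (d), $X_u$ and $X_w$ stabilize pairs or subspaces $\alpha$ and $\beta$, which are distinct because $X=\langle X_u,X_w\rangle$. The $X_u$-orbit $\mathcal O$ of $\beta$ is an equivariant image of $\Gamma(u)$ with more than one element. So $X_u$ is $2$-transitive on $\mathcal O$.

In case (b), $\mathcal O$ therefore cannot be the set of all pairs disjoint from $\alpha$. Hence $\alpha\cap\beta$ is a point $i$. By primitivity all members of $\mathcal O$ contain $i$, so $X_u$ fixes $i$. Likewise $X_w$ fixes $i$, which is impossible.

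If $T=\PSU(3,8)$, then $X_u$ has a nonabelian normal $2$-subgroup acting regularly on $\mathcal O$. If $T=\PSU(4,8)$, then $\mathcal O$ consists of all totally isotropic lines meeting $\alpha$ in a point, or of all those skew to $\alpha$. In either set some pairs of lines meet and others do not. Each of these contradicts $2$-transitivity.
\end{proof}

\begin{lemma}\label{notaffine}
If $(\Gamma,X,R)$ is admissible and $X$ is faithful and quasiprimitive on both parts, then $X$ is not affine.
\end{lemma}
\begin{proof}
Otherwise $X_u$ is an irreducible linear group, and it acts on $W$ by affine maps. By Theorem \ref{lpx}(1), $|W|$ is $p$, $p^2$ or $27$. In the first case $X_u$ is abelian, which is impossible.

Let $|W|=p^2$, so that $p\geq5$. An irreducible subgroup of $\GL(2,p)$ with a $2$-transitive quotient of degree at least $17$ contains $\SL(2,p)$. The central element $-1$ of $X_u$ acts trivially on $\Gamma(u)$, but it fixes only one point of the plane $W$, a contradiction.

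Let $|W|=27$. Then $d(d-1)$ divides $|\GL(3,3)|=2^5\cdot3^3\cdot13$, so $d=27$. Thus $X_u$ is a $2$-transitive group of degree $27$ not containing $A_{27}$. It therefore has a non-trivial normal $3$-subgroup, contrary to irreducibility.
\end{proof}

\begin{lemma}\label{qp}
If $(\Gamma,X,R)$ is admissible, $X$ is faithful and quasiprimitive on both parts, and $X_u\cong X_w$, then $X$ is almost simple.
\end{lemma}
\begin{proof}
Suppose not. Lemmas \ref{notaffine} and \ref{hol} exclude the affine type and type TW. By Theorems \ref{glp} and \ref{lpx}(2), $X$ has type PA on at least one part, and its socle is a minimal normal subgroup $M=T_1\times T_2\cong T^2$. In type SD the stabilizer has a composition factor $T$, and in type PA it does not. So $X$ has type PA on both parts.

Let $X^0=N_X(T_1)$, of index $2$ in $X$. A subgroup of index $2$ in a $2$-transitive group of degree $d\geq17$ is transitive, with non-trivial subdegrees at least $(d-1)/2$, and hence is primitive. So Lemma \ref{normal} applies to $X^0$.

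Let $\pi_i:X^0\to\Aut(T_i)$ be the conjugation action, with kernel $C_i$. For each vertex $v$, the group $\pi_i(X^0_v)$ normalizes the non-trivial proper subgroup $\pi_i(M_v)$ of $T_i$, so it does not contain $T_i$. Thus $C_i$ is intransitive on both parts, and hence is semiregular. It follows that $H_i=\pi_i(X_u^0)\cong X_u^0$ is large, and that $M_u$ embeds in $A_i=H_i\cap T_i$.

Let $\Delta_i$ be the set of $C_i$-orbits on $U$. The almost simple group $\pi_i(X^0)$ is quasiprimitive on $\Delta_i$, with stabilizer $H_i$. The natural map $U\to\Delta_1\times\Delta_2$ is surjective and $X$-equivariant, and $X$ is faithful on $\Delta_1\times\Delta_2$. The fibre $B$ containing $u$ has size $|A_1|^2/|M_u|$, which is a multiple of $|A_1|$.

The group $R_i=\pi_i(R\cap X^0)$ is transitive on $\Delta_i$. This is clear if $R\leq X^0$. Otherwise $R_1$ and $R_2$ have the same number $t$ of orbits, and $t^2\leq2$. So Theorem \ref{lpx}(3) applies to $H_1$.

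The stabilizer $R_B$ is transitive on $B$. It is cyclic, since $R$ is faithful and transitive on $\Delta_1\times\Delta_2$. Its subgroup $R_B\cap X^0$, of index at most $2$, embeds in $H_1\times H_2$. Consequently $H_1$ has an element of order $|A_1|_s$ for every odd prime $s$, and a $2$-element of order at least $|A_1|_2/2$.

The condition at $2$ fails in cases (a), (b) and (d) of Theorem \ref{lpx}(3). Indeed, for $T=A_n$ we have $(n-2)!_2/4>n$. For the other groups $|A_1|_2\geq64$, while the $2$-elements of $\Aut(T)$ have order at most $8$.

In case (c) write $q=p^f$. Then $|A_1|_p=q^{m(m-1)/2}$ and $H_1\leq\PGaL(m,q)$, whose $p$-elements have order at most $p^{\lceil\log_pm\rceil}f_p$. The condition at $p$ leaves only $(m,q)=(2,p)$, $(2,4)$, $(2,16)$ and $(3,2)$. Since $H_1$ is large, $T=\PSL(2,p)$ with $p\geq17$. Now $R_1$ and $R_2$ are $p'$-groups by Lemma \ref{singer}, so $R$ is a $p'$-group. But $p$ divides $|B|$, a contradiction.
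\end{proof}

\begin{prop}\label{base}
Let $(\Gamma,X,R)$ be admissible, and suppose that $X$ has index $2$ in a vertex-transitive group $G\leq\Aut(\Gamma)$. Then $X$ has a normal subgroup $N$, intransitive on both parts, such that $(\Gamma_N,X/N,RN/N)$ is of kind {\rm(III)} or {\rm(IV)} if $(\Gamma,X,R)$ is balanced, and of kind {\rm(I)} otherwise.
\end{prop}
\begin{proof}
In the balanced case, take $N$ maximal subject to being intransitive on both parts. Then $X/N$ is faithful and quasiprimitive on both parts of $\Gamma_N$, with isomorphic stabilizers. Apply Lemmas \ref{qp} and \ref{as}.

Otherwise we may suppose that some $K\unlhd X$ is transitive on $W$ but not on $U$. Take $g\in G\setminus X$ and $N=K\cap K^g$. This group is normal in $G$ and intransitive on both parts. After passing to $\Gamma_N$, we may assume that $N=1$. We have $K_u\neq1$, since $|K|\geq|W|>|u^K|$. The group $K^g$ centralizes $K_u$ and is transitive on $U$, so $K_u$ fixes $U$ pointwise. By Lemma \ref{normal}(4), $\Gamma=\K_{d,d}$. The kernel of $X$ on $U$ acts faithfully on $W$ as a non-trivial normal subgroup of a $2$-transitive group, so it contains the socle $S_2$ of that group. Put $S_1=S_2^g$.
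\end{proof}

\section{Covers}

Throughout this section $(\Gamma,X,R)$ is admissible, and $V$ is a minimal normal subgroup of $X$ that is intransitive on both parts. Bars denote images modulo $V$. We assume that $(\Gamma_V,\ov X,\ov R)$ is of one of the four kinds, with specified subgroup $\ov M$, and we let $M$ be the preimage of $\ov M$. By Lemma \ref{normal}(2) we may identify $X_v$ and $M_v$ with the corresponding stabilizers in $\ov X$ and $\ov M$. Let $\pi:X\to\Aut(V)$ be the conjugation action.

The stabilizer in $X$ of the orbit $u^V$ is $V{:}X_u$, and it acts on $u^V$ as a subgroup of the holomorph of $V$. The stabilizer in $R$ of this orbit is transitive on it. So $V$ is one of the groups in Lemma \ref{hol}, and we keep the letter $\ell$ used there. In particular, every nonabelian simple section of $\Aut(V)$ is one of
\begin{equation}\label{sections}
\PSL(2,\ell),\quad \PSL(2,7),\quad \PSL(3,3),\quad A_5,\quad A_6,\quad A_7,\quad A_8.
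\end{equation}

\begin{lemma}\label{borel}
Let $V\cong\PSL(2,\ell)$. Suppose that $Y\unlhd X_u$ is an elementary abelian $p$-group acting regularly on $\Gamma(u)$, and that $\pi(Y)\neq1$. Then $d=p=\ell$, the map $\pi$ is injective on $Y$, and $R\cap V$ is a $p'$-group of order at most $2(p+1)$.
\end{lemma}
\begin{proof}
The group $X_u$ is transitive on $Y\setminus\{1\}$, so $\pi$ is injective on $Y$. An elementary abelian subgroup of $\PGL(2,\ell)$ has order $4$ or a prime, so $d=p$. If $p\neq\ell$, the normalizer of $\pi(Y)$ induces a group of order $2$ on it, which is too small. Hence $p=\ell$, and $\pi(X_u)$ fixes a point of the projective line. Since $\pi(R)\pi(X_u)=\pi(X)\geq\PSL(2,p)$, the group $\pi(R)$ is transitive on that line. As $R\cap V$ embeds in $\pi(R)$, Lemma \ref{singer} completes the proof.
\end{proof}

\begin{lemma}\label{cov1}
The quotient is not of kind {\rm(I)} with $S_1$ nonabelian.
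\end{lemma}
\begin{proof}
Suppose that it is. Let $Y_u\leq X_u$ and $Y_w\leq X_w$ correspond to the simple groups $S_2$ and $S_1$. We claim that one of them centralizes $V$. If $V$ is abelian, then $S_1\times S_2$ acts on $V$. None of $\GL(2,\ell)$, $\GL(4,2)$ and $\GL(3,3)$ contains a direct product of two nonabelian simple groups, so the claim holds.

Let $V\cong\PSL(2,\ell)$ and $\pi(Y_u)\neq1$. Then $\pi(Y_u)$ is $A_5$ or $\PSL(2,\ell)$, and so has trivial centralizer in $\PGL(2,\ell)$. The non-trivial group $Y_w\cap X_u$ commutes with $Y_u$, as one sees in $\ov X$. Hence $\pi$ is not injective on $Y_w$, and so $\pi(Y_w)=1$.

We may thus assume that $Y_w$ centralizes $V$. The preimage of $S_1$ is then $V\times Y_w$. Here $Y_w$ is the derived subgroup or the centralizer of $V$, according as $V$ is abelian or not. So $Y_w\unlhd X$, and $\Gamma$ is complete bipartite by Lemma \ref{normal}(4). This contradicts $|U|=d|V|$.
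\end{proof}

\begin{lemma}\label{cov2}
Suppose that the quotient is of kind {\rm(I)} with $S_1$ abelian, or of kind {\rm(II)}. Then the former holds, and $(\Gamma,X,R)$ is of kind {\rm(II)}.
\end{lemma}
\begin{proof}
Here $\ov M$ is a $p$-group acting regularly on edges. The groups $M_u$ and $M_w$ are elementary abelian and locally regular. So $M$ is regular on the edges of $\Gamma$, and $M=\langle M_u,M_w\rangle$ by Lemma \ref{normal}(1).

Suppose first that $V\cong\PSL(2,\ell)$. As $\pi(M)$ is nonabelian, $\pi(M_u)$ and $\pi(M_w)$ are non-trivial and distinct. By Lemma \ref{borel}, $d=p=\ell$ and $R\cap V$ is a $p'$-group of order at most $2(p+1)$. If the quotient is of kind (II), then $p^3$ divides $|U|$ and hence $|\ov R|$. So $\ov R$ contains $\ov M$, which is not metacyclic.

If the quotient is of kind (I), then $\ov X\leq\AGL(1,p)\times\AGL(1,p)$. Moreover $p^2$ divides $|\ov R|$, and
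\[|\ov R|\geq\frac{p|V|}{2(p+1)}=\frac{p^2(p-1)}4>p^2.\]
So $\ov R$ properly contains $S_1\times S_2$. The group $\pi(X_{uw})$ normalizes two distinct Sylow $p$-subgroups of $\PGL(2,p)$. Therefore each element of $X_{uw}$ acts on $M_u$ and $M_w$ by mutually inverse powers. Since $\ov X=\ov M\,\ov{X_{uw}}$, every element outside $\ov M$ acts non-trivially on both $S_1$ and $S_2$. Thus the derived subgroup of $\ov R$ contains $S_1\times S_2$ and is not cyclic, a contradiction.

Suppose next that $V$ is an abelian $p'$-group. The group $X_u$ is transitive on the $d-1\geq16$ non-trivial characters of $M_u$, whereas $V$ has dimension at most $4$. So $M_u$ centralizes $V$, and so does $M_w$. Then $M$ is the direct product of $V$ and a $p$-group. This is impossible, since $M$ is generated by $p$-elements.

Hence $V$ is a $p$-group, and $V\leq Z(M)$ by minimality. Suppose that the quotient is of kind (II). Then $M$ is a normal Sylow subgroup of $X$ of order at most $p^5$. It has class less than $p$ and is generated by elements of order $p$, so it has exponent $p$ \cite[III.10]{Huppert}. Thus $|R|_p\leq p^2<|U|_p$, a contradiction.

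So the quotient is of kind (I). The preimage $V\times M_w$ of $S_1$ is an elementary abelian normal subgroup of $X$ that is regular on $U$. Hence $R$ induces a transitive subgroup of its holomorph. Its order is $d|V|>27$, so Lemma \ref{hol} gives $d=|V|=p$. Now $M$ is a Sylow subgroup of order $p^3$ generated by two elements of order $p$. It is therefore nonabelian of exponent $p$, and $\Gamma=\BA(p)$.
\end{proof}

\begin{lemma}\label{cov3}
The quotient is not of kind {\rm(III)}.
\end{lemma}
\begin{proof}
Suppose that it is. The groups $M_u$ and $M_w$ are isomorphic to $A_d$, $\PSL(3,4)$, $M_{22}$ or $M_{23}$. By \eqref{sections} they centralize $V$. They generate $M$ by Lemma \ref{normal}(1). So $M$ is a perfect central extension of $\ov M$ by $V$, in which the preimage $V\times M_u$ of a vertex stabilizer splits.

The groups $M_{23}$ and $M_{24}$ have trivial Schur multiplier. In $2.A_{d+1}$ a double transposition lifts only to elements of order $4$, so the preimage of $A_d$ does not split. There remain $M=2.M_{22}$, $3.M_{22}$ and $2.\HS$. Inducing a non-trivial linear character of $V\times M_u$ gives a character of degree $22$, $22$ or $100$ respectively, all of whose constituents are faithful. The faithful irreducible degrees not exceeding these numbers are only $10$, $21$ and $56$ respectively \cite{Atlas}. This is a contradiction.
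\end{proof}

\begin{lemma}\label{cov4}
If $(\Gamma,X,R)$ is balanced and the quotient is of kind {\rm(IV)}, then $(\Gamma,X,R)$ is of kind {\rm(IV)}.
\end{lemma}
\begin{proof}
Write $q=p^f$. The valency $d\geq17$ is $q^{m-1}$ or $(q^{m-1}-1)/(q-1)$. So $q\geq17$ if $m=2$, $q\geq5$ if $m=3$, and $q\geq3$ if $m=4$ or $5$.

The group $\ov X$ acts on $\PG(m-1,q)$ with a kernel that is intransitive on both parts. This kernel is semiregular, and hence is a $p'$-group. So $X_u$ and $X_w$ embed in $\PGaL(m,q)$. By Lemma \ref{singer},
\begin{equation}\label{pprime}
\ov R\text{ is a $p'$-group if }(m,q)=(2,p).
\end{equation}
Put $Y_v=O^{p'}(M_v)\cong q^{m-1}{:}\SL(m-1,q)$ for $v\in\{u,w\}$. This group is transitive on $\Gamma(v)$, and $M_v/Y_v$ is a cyclic $p'$-group. If $m\geq3$, then $Y_v$ is perfect. If $m=2$, it is elementary abelian and regular on $\Gamma(v)$.

\smallskip
\emph{Step 1: $V$ is abelian.} Suppose that $V\cong\PSL(2,\ell)$. Since $\ov M$ is perfect, $M=V\times C_M(V)$. If $Y_u$ and $Y_w$ both centralize $V$, then $C_M(V)$ is transitive on $U$. This makes $V$ a quotient of the cyclic group $M_u/Y_u$, which is absurd. So we may assume that $\pi(Y_u)\neq1$.

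If $m=2$, then Lemma \ref{borel} and \eqref{pprime} show that $\ell=q=p$ and that $R$ is a $p'$-group. But $p$ divides $|U|$. If $m\geq3$, then $\pi(Y_u)$ is $A_5$ or $\PSL(2,\ell)$, and is isomorphic to $\PSL(m-1,q)$. This forces $m=3$ and $q=p\geq5$. By Lemma \ref{singer}, the stabilizer of $u^V$ in $\ov R$ has order at most $3$. The stabilizer of $u^V$ in $R$ is transitive on this orbit, so $|V:R\cap V|\leq3$. Hence $V\leq R$, which is impossible.

\smallskip
\emph{Step 2: $V\leq Z(M)$.} Otherwise \eqref{sections} gives $(m,q)=(2,p)$, $|V|=p^2$ and $\pi(M)=\SL(2,p)$. The group $R$ is transitive on the Sylow $p$-subgroups of $\ov M$, and hence on the subgroups of order $p$ in $V$. Since $R$ is supersoluble, it follows that $R\cap V=1$. By \eqref{pprime}, $R$ is a $p'$-group, whereas $p$ divides $|U|$.

\smallskip
\emph{Step 3: $Y_u,Y_w\leq M'$.} By Step 2, $M=VM'$ and $M'$ is quasisimple. The claim is clear if $m\geq3$. Suppose that $m=2$ and $Y_u\not\leq M'$. Then $M=V\times M'$ by the minimality of $V$. Let $\theta:M\to V$ be the projection, which is $X$-equivariant. As $X_u$ is irreducible on $Y_u$, the map $\theta$ is injective on $Y_u$. The image $\theta(Y_u)$ is normalized by $MX_u=X$, so it equals $V$. In particular $|V|=q$, so $q$ is $p$, $p^2$ or $27$.

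Now $M=M'Y_u$, so $M'$ is transitive on $U$. Since the triple is balanced, $M'$ is also transitive on $W$. Thus $\theta(M_w)=V$, and so $\theta(Y_w)=V$. It follows that $Y_u$ and $Y_w$ are isomorphic $X_{uw}$-modules.

The group $X_{uw}$ fixes two points of $\PG(1,q)$ and is transitive on the others. So it contains an element of $\PGL(2,q)$ of order at least $(q-1)/f$. This element acts on $Y_u\cong\F_q$ as a scalar $\lambda$ of the same order, and on $Y_w$ as $\lambda^{-1}$. The isomorphism gives $\lambda^{-1}=\lambda^{p^i}$ for some $i$, so $\lambda$ has order at most $\sqrt q+1$. But $\sqrt q+1<(q-1)/f$ for our values of $q\geq17$, a contradiction.

\smallskip
By Step 3 and Lemma \ref{normal}(1), $M'$ is transitive on both parts. The bounds on $q$ exclude the exceptional Schur multipliers, so $M'$ is a quotient of $\SL(m,q)$. Lemma \ref{linear} now applies to $M'$.
\end{proof}

\section{Small valency}

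We use the theorem of Trofimov and Weiss that the vertex stabilizers of a finite connected $2$-arc-transitive graph have order bounded in terms of the valency \cite{Trofimov,Weiss}. As in \cite{CLP}, the idea is that a large abelian cover requires a module of small dimension.

\begin{proof}[Proof of Theorem \ref{finite}]
Let $(\Gamma_i)$ be an infinite sequence of such graphs with orders tending to infinity. Let $R_i\leq G_i=\Aut(\Gamma_i)$ be the given groups. For now we assume only that $d\geq3$, and we prove that $d\leq h+1$. We pass to subsequences freely.

The indices $|G_i:R_i|$ are bounded. So the core of $R_i$ has bounded index, and its derived length is at most $h$. We may therefore choose a term $K_i$ of its derived series such that $|G_i:K_i|$ is bounded and the order of $A_i=K_i/K_i'$ tends to infinity. Each $A_i$ is generated by $h$ elements.

Only finitely many amalgams of a vertex stabilizer and an edge stabilizer occur. So we may assume that each $G_i$ is a quotient of one group
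\[\wh G=\wh G_v*_{\wh G_{vw}}\wh G_{\{v,w\}}\]
acting on the $d$-regular tree, and that the quotient maps are injective on both factors. As $\wh G$ is finitely generated, we may also assume that the preimages $\wh R$ of $R_i$ and $\wh K$ of $K_i$ do not depend on $i$. Put $F=\wh G/\wh K$ and $A=\wh K/\wh K'$. Then $A$ is a finitely generated $\Z F$-module, and every $A_i$ is a quotient of it.

Let $I$ be the ideal of $\Z F$ annihilating all the $A_i$. Then $A/AI$ is infinite, so $(A/AI)\otimes\C$ has an irreducible quotient $E$. Each ring $\End(A_i)$ is a quotient of a subring of $M_h(\Z)$. By the Amitsur--Levitzki theorem \cite{AL}, it satisfies the standard identity of degree $2h$. Hence so does $\Z F/I$. The identity is multilinear, so it holds in $\End(E)$. It fails in $M_n(\C)$ for $n>h$, and so $\dim E\leq h$.

Let $\rho$ be the representation of $\wh G$ on $E$. Since $H^2(F,E)=0$, the non-zero equivariant homomorphism $\wh K\to E$ extends to a cocycle of $\wh G$. Thus $\wh G$ acts on $E$ by affine maps with linear part $\rho$, and $\wh K$ acts by translations, not all trivial. The finite group $\wh G_v$ fixes a point $x_v$. This gives an equivariant map $z\mapsto x_z$ from the vertices of the tree to $E$.

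If this map were constant on the neighbours of $v$, then $x_w$ would be fixed by $\wh X=\langle\wh G_v,\wh G_w\rangle$. This is impossible, since $\wh X$ has index $2$ and so contains a non-trivial translation. By primitivity the map is injective on the neighbours of $v$. By $2$-transitivity, the sum-zero submodule of the permutation module $\C^d$ of $\wh G_v$ is irreducible. So the images of the $d$ neighbours are affinely independent, and $d-1\leq\dim E\leq h$.
\end{proof}

The bound $d\geq h+2$ is sharp. For $h\geq2$ and $n\geq2$, take two copies of $\Z_n^h$ and join $x_0$ to $y_1$ when $y-x$ is zero or a standard basis vector. These graphs are $2$-arc-transitive of valency $h+1$, and $\Z_n^h$ has two orbits on them.

\begin{prop}\label{cubic}
All but finitely many connected cubic $2$-arc-transitive metacirculants are as in {\rm(9)} of Theorem \ref{main}.
\end{prop}
\begin{proof}
Suppose that there are infinitely many others. Apply the preceding proof to them, with $d=3$, $h=2$ and $R_i$ transitive, and keep its notation. Then $\dim E=2$.

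\smallskip
\emph{Step 1: $\dim[E,\wh R]\leq1$.} Let $J$ be the left ideal of $\Z F$ generated by the elements $y-1$ with $y\in\wh R$. Every element of $J$ maps $A_i$ into $[A_i,\wh R]$, which is cyclic because $R_i'$ is. Hence $z(xy-yx)\in I$ for all $x,y,z\in J$. If $[E,\wh R]=E$, then the image of $J$ spans $\End(E)$. That would make $\End(E)$ commutative, a contradiction. In particular, the determinant is injective on the finite group $\rho(\wh R)$.

\smallskip
\emph{Step 2: the group $\rho(\wh G)$.} The kernel of $\wh G_v$ on the neighbours of $v$ fixes three affinely independent points, so it acts trivially on $E$. The same holds at $w$. By injectivity the two kernels coincide, and so they are trivial. Thus $\wh G_v\cong S_3$ acts on $E$ as a reflection group. Write $\wh G_{vw}=\langle s\rangle$. The fixed line of $\rho(s)$ is spanned by $x_w-x_v$.

The determinant is $\pm1$ on $\rho(\wh X)$, so $|\rho(\wh R\cap\wh X)|\leq2$. As $\wh X=(\wh R\cap\wh X)\wh G_v$, the group $\rho(\wh G_v)$ has index at most $2$ in $\rho(\wh X)$. So $\rho(\wh X)$ has a unique subgroup of order $3$. With $\rho(s)$, this subgroup generates both $\rho(\wh G_v)$ and $\rho(\wh G_w)$. Hence $\rho(\wh X)\cong S_3$.

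Let $g$ interchange $v$ and $w$. Then $\rho(g)$ normalizes $\rho(\wh X)$, centralizes $\rho(s)$ and negates $x_w-x_v$. So $\rho(g)$ is $-1$ or $-\rho(s)$. It follows that $\rho(\wh G)=S_3\times\langle-1\rangle\cong D_{12}$ and $\wh G_{\{v,w\}}\cong\Z_2^2$.

By Step 1 and transitivity, $\rho(\wh R)$ is generated by a reflection $\sigma$, and so has index $6$. Since $|\wh G:\wh R|\leq6$, the group $\wh R$ contains $\ker\rho$ with index $2$. The group $\ker\rho$ acts freely on the tree, and the quotient has two vertices joined by three edges. So $\ker\rho$ is free of rank $2$. Its abelianization is the lattice $\Lambda=\Z[\omega]$, on which $D_{12}$ acts naturally.

\smallskip
\emph{Step 3: the translations.} Fix $i$, write $G=G_i$ and $R=R_i$, and let $K$ be the image of $\ker\rho$ in $G$. As $\ker\rho\geq\wh K$, we have $G/K\cong D_{12}$ and $|R:K|=2$. The module $K/K'$ is a quotient of $\Lambda$.

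The group $G$ is generated by involutions, and $\Lambda/2\Lambda$ is a non-trivial irreducible module. Hence $K\leq G'$. The cyclic normal subgroup $K'$ is centralized by $G'$. So the $2$-generated group $K$ has class at most $2$, and $|K'|\leq|K/K'|$.

Let $C\unlhd R$ be cyclic with $R/C$ cyclic. Suppose that $C\not\leq K$. Then an element of $C$ induces $\sigma$ and centralizes $[K,R]\leq C$. As $\sigma$ inverts $[\Lambda,\sigma]$, the group $2[\Lambda,\sigma]$ maps trivially to $K/K'$. It generates a submodule of finite index in $\Lambda$, so $|K|$ is bounded. Thus $C\leq K$ for large $i$.

If $|K|$ is even, then $K$ maps onto $\Lambda/2\Lambda$, on which $\sigma$ acts non-trivially. So $R$ has a quotient $D_8$ in which the image of $C$ is a normal cyclic subgroup of a four-group. The quotient of $D_8$ by such a subgroup is not cyclic. Hence $|K|$ is odd.

Suppose that a Sylow $p$-subgroup $P$ of $K$ is nonabelian. Choose $\langle a\rangle\unlhd P$ with cyclic quotient. Then $P'=\langle a^n\rangle$ for some multiple $n$ of $p$. An element $z\in G$ inducing $-1$ on $K/K'$ centralizes $K'$, and $a^z=a^{-1}c$ with $c\in P'$. Hence $a^n=(a^n)^z=a^{-n}c^n$. So $a^{2n}$ lies in the Frattini subgroup of $P'$, which is impossible for odd $p$.

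Thus $K$ is abelian of odd order. The maximal abelian cover of the two-vertex quotient is the honeycomb. So $\Gamma_i$ is the quotient of the honeycomb by a $D_{12}$-invariant sublattice of odd index. For large $i$ it is as in (9), a contradiction.
\end{proof}

\section{Proof of the main theorems}

We first construct a graph of valency $16$ in which a nonabelian chief factor does occur.

\begin{example}\label{sixteen}
In $\PG(2,4)$, consider the pairs $(P,\alpha)$, where $\alpha$ is a bijection from $\{1,\dots,5\}$ to the lines through the point $P$. Consider also the pairs $(L,\beta)$, where $\beta$ is a bijection from $\{1,\dots,5\}$ to the points of the line $L$. Join $(P,\alpha)$ to $(L,\beta)$ if $P\notin L$ and $\beta(j)\in\alpha(j)$ for all $j$. This graph has valency $16$. It is $2$-arc-transitive under $S_5\times\PGaL(3,4)$ extended by a polarity, because the stabilizer of $(P,\alpha)$ is $2$-transitive on the lines missing $P$.

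The stabilizers of two adjacent vertices contain elations generating $\PSL(3,4)$. It follows that they generate the subgroup $X$ of index $2$ consisting of the pairs $(\tau,g)$ for which $\tau$ is even exactly when $g$ is linear. So a component $\Gamma$ has $21\cdot60$ vertices in each part, and is $2$-arc-transitive.

Identify $\F_4^3$ with $\F_{64}$, and let $\varphi$ be the map $x\mapsto x^2$. It fixes the point $\langle1\rangle$. It permutes the lines through this point as an odd permutation, whose square is a $3$-cycle since $\varphi^2$ has eigenvalues $1,\omega,\omega^2$ in $\F_4$. So this permutation has order $6$, and the group it generates is a complement to $\AGL(1,5)$ in $S_5$. Hence $\AGL(1,5)\times(\Z_{21}{:}\langle\varphi\rangle)$ is regular on the pairs $(P,\alpha)$, and dually on the pairs $(L,\beta)$. Its intersection with $X$ is a metacyclic group $\Z_{105}{:}\Z_{12}$, regular on each part of $\Gamma$.

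The graph $\Gamma$ has $2520$ vertices. The graphs of valency $16$ in (2)--(8) of Theorem \ref{main} have at most $510$.
\end{example}

\begin{proof}[Proof of Theorem \ref{large}]
Suppose first that $\Gamma$ is bipartite. Let $G$ be any vertex-transitive, $2$-arc-transitive group of automorphisms containing the given metacyclic group. Let $X$ be the subgroup of $G$ fixing both parts, and let $R$ be its intersection with the metacyclic group. Then $(\Gamma,X,R)$ is admissible.

Take $N$ as in Proposition \ref{base}, and let $N=N_0>N_1>\dots>N_t=1$ be part of a chief series of $X$. Apply Section 4 successively to $X/N_{j+1}$ with $V=N_j/N_{j+1}$. In the balanced case, Lemmas \ref{cov3} and \ref{cov4} show that every quotient is of kind (III) or (IV). Otherwise, Lemmas \ref{cov1} and \ref{cov2} show that every quotient is of kind (I) or (II). So $(\Gamma,X,R)$ is of one of the four kinds, and $\Gamma$ is as claimed.

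Now suppose that $\Gamma$ is not bipartite. Apply the above to $\Gamma\times\K_2$, with $G=\Aut(\Gamma)\times\Z_2$ and $X=\Aut(\Gamma)$. The actions of $X$ on the two parts are equivalent, so $X_u$ fixes a vertex of $W$. This excludes kind (I). It also excludes kind (II), where $M_u$ and $M_w$ generate the $p$-group $M$ and so are not conjugate in it. In kind (III), $\Gamma$ is complete or is the Higman--Sims graph.

In kind (IV) we must have $m=2$, since otherwise $M_u$ fixes no hyperplane. The vertices of $\Gamma$ are then the classes $vS$ in $\F_q^2$, and $\SL(2,q)$ is transitive on arcs. So there is $c\neq0$ such that $vS$ and $v'S$ are adjacent exactly when $\det(v,v')\in cS$. Symmetry gives $-1\in S$. For adjacent $vS$ and $v'S$, the vertex $(v+v')S$ now completes a triangle. A connected $2$-arc-transitive graph with a triangle is complete.

The last assertion of the theorem follows from Example \ref{sixteen}.
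\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The listed graphs are $2$-arc-transitive metacirculants by Lemma \ref{examples}. Let $\mathcal E$ be the set of all other connected $2$-arc-transitive metacirculants with at least three vertices. None has valency $2$, and by Theorem \ref{large} none has valency at least $17$. Proposition \ref{cubic} shows that only finitely many are cubic. Theorem \ref{finite}, with $h=2$ and $k=1$, shows that only finitely many have valency between $4$ and $16$. Hence $\mathcal E$ is finite.
\end{proof}

\end{document}
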